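\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\Uq}{U_q(\widehat{\mathfrak g})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\begin{center}
{\large\bf Reflections of Drinfeld Currents and\\[4pt]
Wakimoto Realization of $\Uq$\\[4pt]
for All Basic Lie Superalgebras}\\[12pt]
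Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be any of $sl(M|N)$, $osp(M|2N)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$,
with any Dynkin diagram. For every level $k$ we realize $\Uq$ by one boson for
each simple root and one bosonized ghost pair for each positive root.
The Fock modules have the characters of Verma modules. For $\g\neq sl(N|N)$
they are generically irreducible, so their size is optimal.
A $q$-difference realization of $U_q(\g)$ follows.
\end{abstract}

\section{Introduction}

Wakimoto modules \cite{W,FF,Ra} are useful in conformal field theory because
they are Fock spaces and yet no larger than Verma modules.
Awata, Odake and Shiraishi $q$-deformed them for $\widehat{sl}_N$ \cite{AOS1}
and for $\widehat{sl}(2|1)$ \cite{AOS2}. Kojima extended the latter result to
$\widehat{sl}(N|1)$ \cite{Ko1} and then to $\widehat{sl}(M|N)$ with its
standard Dynkin diagram \cite{Ko2}. At level one there are also the
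constructions of \cite{KSU} for $\widehat{sl}(M|N)$ and of \cite{XZ} for
$\widehat{osp}(1|2N)$. We know of no $q$-deformation of the Wakimoto modules
of general level for the orthosymplectic series or for the exceptional
superalgebras.

In this article we construct them for all basic Lie superalgebras, all Dynkin
diagrams, all levels and all highest weights. The parameter $q$ is any number
which is not a root of unity (for $D(2,1;\alpha)$ we require $q^s\neq1$ for all
nonzero $s\in\Z+\Z\alpha$). The bosons are counted as in \cite{AOS2}: one for
each simple root, two for each even positive root and one for each odd positive
root. Every Drinfeld current is a finite sum of vertex operators. In contrast to
\cite{AOS2,Ko2}, we allow these to contain derivatives of the bosons, and we
obtain them by a finite recursion instead of a closed formula.

The recursion adds one root at a time along a chain of even and odd
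reflections. It uses products of currents at shifted points, which
Ding and Khoroshkin \cite{DK} introduced to define a braid group action for
simply laced Lie algebras. The series in Lemma \ref{lY} is modelled on the
canonical tensor studied in the same paper. We treat all Serre relations at once
through correlation functions, following Enriquez \cite{En} and Negu\c{t}
\cite{Ne}. Proposition \ref{pE} is an analogue for currents of Heckenberger's
reflection of Nichols algebras \cite{He}. The use of the commutant of the
positive currents goes back to Feigin and Frenkel \cite{FF}.

Section 2 fixes the definition of $\Uq$. Section 3 gives the ghost systems of
rank one, including one for a non-isotropic odd root. The currents $E^j(z)$ are
built in section 4. Section 5 contains the realization (Proposition \ref{main})
and its optimality (Proposition \ref{opt}). The $q$-difference realization is
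derived in section 6.

\section{$\Uq$ and the shuffle algebra}

Let $\g$ be as in the abstract ($M,N\ge1$) and let $\Pi=\{\alpha_i\}_{i\in I}$
be any system of simple roots; see \cite{Mu}. For $sl(N|N)$ we use the roots of
$gl(N|N)$. Let $Q\supset Q_+$ be the root lattice and its positive cone, and
$p$ the parity, $p_i=p(\alpha_i)$. Put $L=\Z+\Z\alpha$ for $D(2,1;\alpha)$ and
$L=\Z$ otherwise, and normalize the form so that
$a_{ij}=(\alpha_i,\alpha_j)\in L$. A node is \emph{white} if it is even,
\emph{grey} if it is odd and isotropic, and \emph{black} otherwise.
The dual Coxeter number $g$ is given by
$\sum_{\alpha>0}(-1)^{p(\alpha)}(\alpha,\mu)\alpha=g\mu$.

Write $q^s=e^{s\hbar}$, $\eps=q-q^{-1}$ and $[x]=(q^x-q^{-x})/\eps$.
Fix $\hbar_0$ with $e^{s\hbar_0}\ne1$ for all $s\in L\setminus\{0\}$.
We work over the ring $R$ of meromorphic functions of $\hbar\in\C$ which are
regular at $\hbar_0$. Thus every formula can be specialized at $\hbar_0$, and
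can also be expanded at $\hbar=0$.

Let $\Z[L]$ be the group ring, with basis $\tau^s$ and involution
$\overline{\tau^s}=\tau^{-s}$. Set $\{a\}=\tau^a-\tau^{-a}$ and
\[
 B_{ii}=\{2a_{ii}\}-\{a_{ii}\}\ \ (i\text{ black}),\qquad
 B_{ij}=\{a_{ij}\}\ \ \text{otherwise}.
\]
The entry for a black node is the one in \cite{XZ}.
With $\sh(x)=x^{1/2}-x^{-1/2}$ we put
\[
 \Bigl\langle\sum_s n_s\tau^s\Bigr\rangle(x)=\prod_s\sh(q^{-s}x)^{-n_s},\qquad
 \vp_{ij}=(-1)^{p_ip_j}\langle B_{ij}\rangle .
\]
So positive coefficients record poles, and
$\langle\{a\}\rangle(x)=(q^ax-1)/(x-q^a)$. We have
$\vp_{ij}(x)\vp_{ji}(1/x)=1$ and $\vp_{ii}(1)=-1$.

A \emph{correlator} $G$ assigns a rational function of the $z_a$ to each word
$\mathbf u=u_1(z_1)\cdots u_n(z_n)$, $u_a\in I$, in such a way that
$G(\cdots u(z)v(w)\cdots)=\vp_{uv}(z/w)G(\cdots v(w)u(z)\cdots)$.
Correlators form an associative algebra under
\[
 (G*G')(\mathbf u)=\sum_{A\sqcup A'=\{1,\dots,n\}}
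 G(\mathbf u_A)\,G'(\mathbf u_{A'})
 \prod_{a\in A',\ b\in A,\ a<b}\vp_{u_au_b}(z_a/z_b).
\]
For a Laurent polynomial $h$, let $h_u$ be the correlator which is $h(z)$ on
$u(z)$ and zero on other words. The \emph{shuffle algebra} $\cS$ is generated by
the $h_u$. It is stable under multiplication by Laurent polynomials symmetric in
the variables of each letter. For a single letter,
$h_1*\cdots*h_r=\Upsilon(h_1(t_1)\cdots h_r(t_r))$, where
\[
 \Upsilon(h)=\sum_{\pi\in S_r}\vp_\pi\,h(t_{\pi1},\dots,t_{\pi r})
\]
and $\vp_\pi$ is the product of $\vp(t_a/t_b)$ over the pairs $a<b$ which are
reversed in $(\pi1,\dots,\pi r)$.

Let $x=(x_{\mathbf u})$ be a family of Laurent polynomials indexed by the words
of a given content. We call $x$ a \emph{Serre element} if
$\sum_{\mathbf u}\CT\,x_{\mathbf u}G(\mathbf u)=0$ for all $G\in\cS$, where $\CT$
is the constant term for $|z_1|\gg\cdots\gg|z_n|$. Put
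$x(E)=\sum_{\mathbf u}\CT\,x_{\mathbf u}E^{u_1}(z_1)\cdots E^{u_n}(z_n)$.

At level $k\in\C$, $\Uq$ is generated by even elements $K_i^{\pm1}$, $H^i_m$
($m\neq0$) and by the modes of $E^{\pm,i}(z)=\sum_mE^{\pm,i}_mz^{-m}$, of parity
$p_i$. We write $E^i=E^{+,i}$ and $F^i=E^{-,i}$. The $K_i$ commute with each
other and with the $H^j_m$, and
\begin{align}
 &[H^i_m,H^j_n]=\frac{B_{ij}(q^m)}{m\eps}[km]\delta_{m+n,0},\qquad
 K_iE^{\pm,j}(z)K_i^{-1}=q^{\pm a_{ij}}E^{\pm,j}(z),\label{HH}\\
 &[H^i_m,E^{\pm,j}(z)]=\pm\frac{B_{ij}(q^m)}{m\eps}
 q^{\mp k|m|/2}z^mE^{\pm,j}(z),\label{HE}\\
 &[E^i(z),F^j(w)\}=\frac{\delta_{ij}}{\eps}\Bigl(
 \delta(q^kw/z)\psi^i_+(q^{-k/2}z)-\delta(q^{-k}w/z)\psi^i_-(q^{k/2}z)\Bigr),
 \label{EF}\\
 &x(E^\pm)=0\quad\text{for every Serre element $x$ of the functions }
 \vp_{ij}^{\pm1}.\label{Serre}
\end{align}
Here $\psi^i_\pm(z)=K_i^{\pm1}\exp(\pm\eps\sum_{\pm m>0}H^i_mz^{-m})$ and
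$\delta(x)=\sum_{m\in\Z}x^m$. The bracket $[\ ,\ \}$ is the supercommutator, and
$[\ ,\ ]$ is always the ordinary commutator.

Commute $E^j_m$ through $x(F)$ by \eqref{EF}, and move $\psi_-$ to the left and
$\psi_+$ to the right by \eqref{HH}, \eqref{HE}. The result is a finite sum
\begin{equation}\label{der}
 [E^j_m,x(F)\}=\sum_{n\ge0}\bigl(\psi^j_{-,-n}\,x'_n(F)+x''_n(F)\,\psi^j_{+,n}\bigr),
\end{equation}
in which $x\mapsto x'_n$ and $x\mapsto x''_n$ are adjoint to left and right
$*$-multiplication by monomials in the letter $j$. Hence $x'_n$ and $x''_n$ are
Serre elements if $x$ is. Conversely, \eqref{der} shows by induction that any
relation among the $F$'s compatible with a triangular decomposition is of the
form \eqref{Serre}, and likewise for the $E$'s. So we impose the largest
possible set of Serre relations. For $sl(M|N)$ it includes the quadratic, cubic
and quartic relations of \cite{Y2,AOS2}; see \cite{Ts}.

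Outside commutators and formulas containing $\delta$, a product of fields means
the rational continuation of its matrix elements. Poles at $0$ and $\infty$ are
not counted, and residues in $z$ are taken against $dz/z$. A family of fields
$E^u(z)$ is \emph{good} if every matrix element of the products
$E^{u_1}(z_1)\cdots E^{u_n}(z_n)$ of a given content is a correlator in $\cS$.
A good family satisfies \eqref{Serre}.

\begin{lem}\label{lsum}
Let $\{E'^u\}$ and $\{E''^u\}$ be good. Suppose that $E'^u(z)E''^v(w)$ has no
poles and equals $\vp_{uv}(z/w)E''^v(w)E'^u(z)$. Then $\{E'^u+E''^u\}$ is good.
\end{lem}
\begin{proof}
Expand a product and move all $E'$ to the left. There are no poles between the
two groups, so the sum over the intermediate states between them is finite.
The matrix element becomes a finite sum of products $G'*G''$ with
$G',G''\in\cS$.
\end{proof}

\section{Ghost systems of rank one}

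To vectors $u$ of a lattice we attach bosons with
$[u_m,v_n]=(u,v)m\delta_{m+n,0}$ and $[u_0,Q_v]=(u,v)$. For finite sums
$u=\sum\tau^su^s$, $v=\sum\tau^sv^s$ of lattice vectors with
$\sum u^s=\sum v^s=\lambda$, put
\begin{multline*}
 V[u,v](z)=\exp\Bigl(\sum_{s,\,m>0}\frac{u^s_{-m}}m(q^sz)^m\Bigr)
 e^{Q_\lambda}z^{\lambda_0+(\lambda,\lambda)/2}\\
 \times q^{\frac12\sum_ss(u^s_0+v^s_0+(u^s,\lambda))}
 \exp\Bigl(-\sum_{s,\,m>0}\frac{v^s_m}m(q^sz)^{-m}\Bigr).
\end{multline*}
The product $V[u,v](z)V[u',v'](w)$ equals
$\prod_{s,s'}\sh(q^{s-s'}z/w)^{(v^s,u'^{s'})}$ times a normal product. The latter
is symmetric in the two factors and is $V[u+u',v+v'](z)$ at $w=z$.

A \emph{free field} is a finite $R$-linear combination of such operators. Each
may be multiplied by a parity operator and, inside the normal ordering, by a
polynomial in zero modes and in $z\partial_z$-derivatives of the creation and
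annihilation parts of the bosons at points $q^sz$. The Laurent coefficients of a
product of free fields at $z=q^sw$ are again free fields.

Fix a node $i$ and write $\vp=\vp_{ii}$. We give the formulas for $a_{ii}=2$
(white) and $a_{ii}=1$ (black). In general $(q,\tau)$ is replaced by
$(q^d,\tau^d)$, with $d=a_{ii}/2$ and $d=a_{ii}$ respectively. We use orthogonal
bosons $b,c,f$ of norms $-1,1,1$, and a matrix $C$ in the following basis:
\begin{align*}
 \text{white: }&(\xi,\eta)=(b+c,\,c), &
 C&=\begin{pmatrix}\tau^2-1&-1\\-1&-1\end{pmatrix},\\
 \text{grey: }&\xi=f, & C&=(-1),\\
 \text{black: }&(\xi,\zeta,\eta)=(f,\,b+c-f,\,c), &
 C&=\begin{pmatrix}\tau^2-\tau-1&\tau^2-\tau+\tau^{-1}&0\\
 \tau^2&\tau^2-\tau-1&-1\\0&-1&-1\end{pmatrix}.
\end{align*}
Extend $C$ by $C(\tau^su,\tau^{s'}v)=\tau^{s'-s}C(u,v)$. At $\tau=1$ it is minus
the Gram matrix. Define $u^\vee$ by
$\sum(u^{\vee s},v^{s'})\tau^{s'-s}=-C(u,v)$ for all $v$, and put
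$V_u=V[u,u^\vee]$. Then
\begin{equation}\label{ope}
 V_u(z)V_v(w)=\langle C(u,v)\rangle(z/w)\,{:}V_u(z)V_v(w){:}\,,\qquad
 V_{\tau^su}(z)=V_u(q^sz).
\end{equation}

Take the sum of the Fock spaces with charges in $\Z(b+c)+(\Z-\frac12)f$, omitting
absent bosons. The vacuum $\vac$ has charge $-f/2$, or $0$ in the white case.
Let $\cG$ be the kernel of $\oint V_\eta(w)w^{-1/2}dw$, or the whole space in the
grey case. Since $\eta^\vee=\eta$, $\cG$ does not depend on $q$. By
\cite{FMS,FF2} it is the vacuum Fock space of classical ghost pairs
$[\partial_x(z),x(w)\}=\delta(w/z)$, with $x=e^{b+c}$ even and $x=e^f$ odd.
For a black node we call these two coordinates $y$ and $\psi$.

Let $\mathsf j$ be the $\Z[L]$-linear form with
$\mathsf j(\xi)=\mathsf j(\zeta)=1$ and $\mathsf j(\eta)=0$. The three
determinants of $C$ are $-\tau^2$, $-1$, $\tau^3$. Hence there are combinations
$J_m$ of the $m$-th oscillators with
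$[J_m,V_u(z)]=\mathsf j(u)|_{\tau=q^m}z^mV_u(z)$. We shift $J_0$ so that
$J_0\vac=0$. For $m>0$ we have $[J_m,J_{-m}]=-m\,\omega(q^m)$ with
$\omega={}^t\mathsf j\,C^{-1}\mathsf j$, that is,
\begin{equation}\label{omega}
 \omega=\tau^{-2}\ \text{(white)},\quad -1\ \text{(grey)},\quad
 \tau^{-2}+\tau^{-3}+\tau^{-4}\ \text{(black)}.
\end{equation}

We define four fields. For a grey node, $\gamma=\gamma^*=V_\xi$ and
$\beta=\beta^*=V_{-\xi}$. For a white node,
$\gamma=V_\xi$, $\gamma^*=V_{\xi-(1-\tau^{-2})\eta}$ and
\[
 \beta=\frac{qV_{-\xi+(1-\tau^{-2})\eta}-V_{-\xi}}{q-q^{-1}},\qquad
 \beta^*=\frac{q^{-1}V_{-\xi+(1-\tau^2)\eta}-V_{-\xi}}{q-q^{-1}}.
\]
For a black node,
\begin{align*}
 \gamma&=V_\xi+\sh(q)V_\zeta,&
 \beta&=\frac{V_{u_0}-qV_{u_2}+\sh(q)(V_{u_1}+qV_{u_3})}{q-q^{-1}},\\
 \gamma^*&=V_{u_4}-\sh(q)V_{-u_2},&
 \beta^*&=\frac{V_{v_1}-q^{-1}V_{v_2}+\sh(q)(V_{v_0}+q^{-1}V_{v_3})}{q-q^{-1}}.
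\end{align*}
The table defines $u_a$ and $v_a$, with $\chi=\zeta-\xi$, and lists their
pairings with $\xi,\zeta,\eta$.
{\footnotesize
\[
\begin{array}{l|l||l|l}
 u&C(u,\cdot)&v&C(\cdot,v)\\\hline
 u_0=-\zeta&-\tau^2,\ 1+\tau-\tau^2,\ 1&v_0=-\xi&1+\tau-\tau^2,\ -\tau^2,\ 0\\
 u_1=u_0+\tau^{-1}\chi&\tau,\ -\tau^2,\ 1-\tau&v_1=v_0-\tau\chi&-\tau^2,\ \tau,\ \tau\\
 u_2=u_0+(1-\tau^{-2})\eta&-\tau^2,\ \tau,\ \tau^2&
 v_2=v_1+(\tau-\tau^3)\eta&-\tau^2,\ \tau^3,\ \tau^3\\
 u_3=u_1+u_2-u_0&\tau,\ -1,\ \tau^2-\tau&v_3=v_2+\tau^3\chi&\tau^3,\ -\tau^4,\ 0\\
 u_4=-u_2-\tau^{-2}\chi&-\tau^3,\ \tau^2,\ 0&&
\end{array}
\]}

\begin{lem}\label{lone}
\begin{enumerate}
\item[\rm(a)] The four fields preserve $\cG$. Give $\gamma,\gamma^*$ the charge
$1$ and $\beta,\beta^*$ the charge $-1$. For fields $A,A'$ of charges $e,e'$ we
have $[J_m,A(z)]=ez^mA(z)$ and $A(z)A'(w)=\vp(z/w)^{ee'}A'(w)A(z)$.
\item[\rm(b)] The only pole of $\beta(z)\gamma(w)$, and of $\gamma(z)\beta^*(w)$,
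is a simple one at $z=w$, with residue $1$ in $z$. The product
$\gamma^*(z)\gamma(w)$ has no pole.
\item[\rm(c)] Each of $\gamma,\beta,\beta^*$ is good. Moreover
$\beta^*(t_1)\cdots\beta^*(t_r)=\Upsilon(P_r)$, where $P_r$ is a finite sum of
normal products of terms of the $\beta^*(t_a)$, multiplied by Laurent polynomials
in the $t_a/t_b$.
\item[\rm(d)] As $\hbar\to0$, $(\gamma,\beta)\to(x,\partial_x)$ for white and
grey nodes. For a black node,
$(\gamma,\beta)\to(\psi,\partial_\psi-\psi\partial_y)$ and
$\gamma(qz)\gamma(z)=-V_{\xi+\tau\zeta}(z)\to-y(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a), (b). The exchange relations follow from
$C(u,v)-\overline{C(v,u)}=\overline{\mathsf j(u)}\,\mathsf j(v)B_{ii}$.
The grey case is clear. In the white case the two terms of $\beta$, and those of
$\beta^*$, pair with $(\xi,\eta)$ to give $(1-\tau^2,1)$ and $(0,\tau^2)$. This
gives (b), and the two residues against $V_\eta(w)w^{1/2}$ cancel. The field
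$\gamma^*$ gives $(0,-\tau^2)$.

In the black case all poles are simple and are read off from the table.
By \eqref{ope} their residues cancel in the following pairs:
\begin{gather*}
 (u_0\zeta,\,u_1\xi),\quad(u_2\zeta,\,u_3\xi),\quad(u_4\zeta,\,(-u_2)\xi),\quad
 (\xi v_0,\,\zeta v_1),\quad(\zeta v_2,\,\xi v_3),\\
 (u_0\eta,\,u_2\eta),\quad(u_1\eta,\,u_3\eta),\quad(\eta v_1,\,\eta v_2).
\end{gather*}
Here one uses that $\langle1+\tau-\tau^2\rangle$ has residue $-1$ at $q$, that
$\langle1-\tau\rangle$ and $\langle\tau^2-\tau\rangle$ have residues $-\sh(q)$
and $\sh(q)$, and in the second line the factor $w^{1/2}$. Only the poles of
$u_0\zeta$ and $\xi v_0$ at $1$ remain. There $\langle1+\tau-\tau^2\rangle$ has
residue $q^{1/2}+q^{-1/2}$, which gives (b).

(c). Let $A$ be a combination of operators $V_{w_a}$ with exchange factor $\vp$.
Suppose there are numbers $n_a$ such that every pole $z/w=q^s$ of
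$V_{w_a}(z)V_{w_b}(w)$ has $s>\frac32(n_b-n_a)$. Fix a term of
$A(t_1)\cdots A(t_r)$, and let $D_\pi$ be the denominator of its contraction when
the factors are written in the order $\pi$. At any point $t$, with values in a
field over $R$, the poles form a directed graph on $\{1,\dots,r\}$. It has no
cycle, for a cycle would give $q^s=1$ with $s>0$. So some $D_\pi$ is nonzero at
$t$. Therefore $1=\sum D_\pi D'_\pi$ with Laurent polynomials $D'_\pi$, and the
term equals $\sum\vp_\pi P_\pi$, where $P_\pi$ is a Laurent polynomial times a
normal product. Now $\Upsilon$ multiplies a correlator by $r!$, and sends
$\vp_\pi P_\pi$ to the image of a permuted $P_\pi$. Hence
$A(t_1)\cdots A(t_r)=\Upsilon(P_r)$, and $A$ is good.

For white and grey nodes only $s=2$ occurs, and we take $n_a=0$. For a black node
we take $(n_\xi,n_\zeta)=(1,0)$ for $\gamma$, and $n=(0,1,1,2)$ for $\beta^*$.
Indeed, by the table the positive terms of $C(v_a,v_b)$ are $\tau^2$, which is
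absent for $(a,b)=(0,3)$, and $\tau^{-1}$, which occurs only if $n_b<n_a$.
For $\beta$, the pairs $(u_0,u_1)$ and $(u_3,u_2)$ have the same matrix $C$ as
$(\xi,\zeta)$, so the two corresponding halves of $\beta$ are good. Further,
$C(u_2,u_0)=-\tau$, $C(u_3,u_1)=-\tau^{-1}$ and $C(u_2,u_1)=C(u_3,u_0)=1$. The two
poles at $z=w$ cancel, so Lemma \ref{lsum} applies.

(d). The difference quotients tend to the bosonized $\partial_x$ of \cite{FMS}.
In $\gamma(qz)\gamma(z)$ all contractions vanish except that of $V_\zeta V_\xi$.
\end{proof}

\section{Reflections of currents}

Choose simple systems $-\Pi=\Pi_0,\Pi_1,\dots,\Pi_\ell=\Pi$, where $\Pi_n$ is the
even or odd reflection of $\Pi_{n-1}$ in a simple root which is negative for
$\Pi$. The roots so used run once over the negative roots which are not twice a
root. All $\Pi_n$ are labelled by $I$, compatibly with the reflections.

Consider the $n$-th step. Let $i$ be its node, and let $a_{jl}$, $B_{jl}$,
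$\vp_{jl}$ refer to $\Pi_{n-1}$. For $j\ne i$ put $m_j=0$ if $a_{ij}=0$, and
otherwise use the table
\[
\begin{array}{c|c|c|c}
 i&m_j&s_r\ (1\le r\le m_j)&\varrho\\\hline
 \text{white}&-2a_{ij}/a_{ii}&-a_{ij}-(r-1)a_{ii}&a_{ii}\\
 \text{grey}&1&-a_{ij}&0\\
 \text{black}&2&ra_{ii}&3a_{ii}
\end{array}
\]
Put $c_r=q^{s_r}$ (which depends on $j$) and $d_j=\sum_r\tau^{s_r}$.

Let $\Lambda$ be the free $\Z[L]$-module with basis $\alpha^{(0)}_j$, $j\in I$.
Define further bases by
\begin{equation}\label{refl}
 \theta_n=\alpha^{(n-1)}_i,\qquad
 \alpha^{(n)}_i=-\tau^\varrho\theta_n,\qquad
 \alpha^{(n)}_j=\alpha^{(n-1)}_j+d_j\theta_n\quad(j\ne i).
\end{equation}
The bar on $\Lambda$ fixes the $\alpha^{(0)}_j$. Identifying these with $\Pi_0$,
we write $\mu_{[m]}\in Q\otimes R$ for the value of $\mu$ at $\tau=q^m$, and
$\dot\mu=\mu_{[0]}\in Q$. Then $\Pi_n=\{\dot\alpha^{(n)}_j\}$. Extend the matrix
$B_{jl}$ of $\Pi_0$ to $\Lambda$ by
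$B(\tau^s\mu,\tau^{s'}\nu)=\tau^{s'-s}B(\mu,\nu)$, and put
$\vp_{\mu\nu}=(-1)^{p(\dot\mu)p(\dot\nu)}\langle B(\mu,\nu)\rangle$.

\begin{lem}\label{lB}
$B(\alpha^{(n)}_j,\alpha^{(n)}_l)$ is the matrix $B_{jl}$ of $\Pi_n$.
\end{lem}
\begin{proof}
We use three facts visible in the lists of roots \cite{Mu}. If $j$ is black and
$l$ is adjacent to it, then $a_{jl}=-a_{jj}$. If $j$ is white and $l$ is an
adjacent grey node, then $-2a_{jl}/a_{jj}\in\{1,2\}$. Twice an isotropic root is
a sum of two roots only in the trivial way.

If $i$ is white or black, then $d_j=\tau^\varrho\bar d_j$ and
$\bar d_jB_{ii}=-(1+\tau^{-\varrho})B_{ij}$. These show that \eqref{refl} leaves
the matrix unchanged.

If $i$ is grey, the $i$-th row and column change sign. The only other change is
that $\{a_{ij}+a_{il}\}$ is added to $B_{jl}$ when $a_{ij}a_{il}\ne0$. For $j=l$
this gives the right entry by the first two facts. For $j\ne l$ we need that
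$a_{jl}$ or $a_{jl}+a_{ij}+a_{il}$ is zero. Otherwise the sum of the $j$-th and
$l$-th simple roots would be a root both for $\Pi_{n-1}$ and for $\Pi_n$. These
two roots differ by $2\dot\theta_n$, contrary to the third fact.
\end{proof}

Let $\cG_n$, $J^n_m$ be the ghost system of the $n$-th step. Put
$W_n=\cG_1\otimes\cdots\otimes\cG_n$ (an ordinary tensor product) and $W=W_\ell$.
On $W_n$ define
\begin{align*}
 \HH_m&=\sum_{l\le n}(\theta_l)_{[-|m|]}\,J^l_m,\\
 \Psi^\pm_\mu(z)&=\sigma^{p(\dot\mu)}q^{\pm(\dot\mu,\HH_0)}
 \exp\Bigl(\pm\sum_{\pm m>0}\frac{B_m(\mu,\HH_m)}mz^{-m}\Bigr).
\end{align*}
Here $B_m(\mu,\cdot)$ is the linear form $B(\mu,\cdot)$ at $\tau=q^m$, and
$\sigma$ is the parity operator of the $Q$-grading by $\HH_0$.
Let $\Psi(z)$ be $\Psi^-_{\theta_n}(z)$ on $W_{n-1}$, and put
\[
 \tg_n(z)=\Psi(z)\otimes\gamma(z),\qquad\tb_n(z)=\Psi(z)^{-1}\otimes\beta(z).
\]
Each of these is good. We give them the weights $\pm\theta_n$. A shift
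$z\to q^sz$ multiplies weights by $\tau^s$. Fields built from the $\tb_l,\tg_l$
by shifts, products at regular points and sums of terms of equal weight are
called \emph{homogeneous}. For homogeneous $A,A'$ of weights $\mu,\nu$, and for
$m\le0$,
\begin{equation}\label{hom}
 A(z)A'(w)=\vp_{\mu\nu}(z/w)A'(w)A(z),\qquad
 [\HH_m,A(z)]=\mu_{[m]}z^mA(z).
\end{equation}
Since $\Psi$ contains no annihilation operators, $\tg_n(z)A(w)$ and
$\tb_n(z)A(w)$ have no poles if $A$ acts on $W_{n-1}$.

We now define the currents. On $W_0=R$ they are zero. Given currents $E^j$ on
$W_{n-1}$, the currents $\check E^j$ on $W_n$ are
\begin{equation}\label{rec}
\begin{gathered}
 X_n(z)=E^i(z)+\eps^{-1}\tg_n(z),\qquad \check E^i(z)=\tb_n(q^\varrho z),\\
 \check E^j(z)=\kappa_1\cdots\kappa_{m_j}\,
 X_n(c_{m_j}z)\cdots X_n(c_1z)E^j(z)\qquad(j\ne i).
\end{gathered}
\end{equation}
The constants are $\kappa_r=\Res_{t=c_rz}\vp_{r-1}(z/t)$, where
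$\vp_r(x)=\vp_{ji}(x)\prod_{s\le r}\vp_{ii}(c_sx)$.

The table gives the following properties. The values $\vp_{ij}(c_r)$ and
$\vp_{ii}(c_s/c_r)$, $s>r$, are finite, and
\begin{equation}\label{zero}
 \vp_{ij}(c_1)=\vp_{ii}(c_{r+1}/c_r)=0 .
\end{equation}
The poles of $\vp_r(z/t)$ are simple. They lie at $t=c_{r+1}z$ (if $r<m_j$) and
at $t=c_rz$ (if $r>0$). The second residue is $-\kappa_r$, because
$\vp_{ii}(1)=-1$. Each $\kappa_r$ is a unit of $R$ with a simple zero at
$\hbar=0$.

\begin{lem}\label{lstring}
Let $\{E^j\}$ be good for $\Pi_{n-1}$, and let $m=m_j$. Then
$E^{j,r}(z)=\kappa_1\cdots\kappa_rE^i(c_rz)\cdots E^i(c_1z)E^j(z)$ is well defined
for $0\le r\le m$. Moreover:
\begin{enumerate}
\item[\rm(a)] $E^{j,r}(z)E^i(t)$ has at most a simple pole at $t=c_{r+1}z$, with
residue $E^{j,r+1}(z)$. It has no pole if $r=m$.
\item[\rm(b)] $\vp_r(z/t)E^i(c_mz)\cdots E^i(c_{r+1}z)E^i(t)$ has at most a simple
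pole at $t=c_rz$, with residue $-\kappa_rE^i(c_mz)\cdots E^i(c_rz)$. It has no
pole if $r=0$.
\end{enumerate}
\end{lem}
\begin{proof}
A matrix element is a sum over reorderings of the word. Each term is a Laurent
polynomial times the factors $\vp$ of the reversed pairs. All terms are finite at
the indicated points, and by \eqref{zero} only those survive in which no letter
but $i(t)$ is moved. So in (a) we obtain a Laurent polynomial plus
\[
 \sum_{s=0}^r\vp_s(z/t)\,P(c_rz,\dots,c_{s+1}z,t,c_sz,\dots,c_1z,z),
\]
with one Laurent polynomial $P$. The residues at $t=c_sz$, $s\le r$, cancel
between neighbouring terms. The residue at $c_{r+1}z$ is the matrix element of
$E^{j,r+1}$. In (b) we obtain
$\sum_{s=r}^m\vp_s(z/t)P(c_mz,\dots,c_{s+1}z,t,c_sz,\dots,c_{r+1}z)$ and argue in
the same way.
\end{proof}

\begin{prop}\label{pE}
The recursion \eqref{rec} is well defined. The currents on $W_n$ are homogeneous
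free fields of weights $\alpha^{(n)}_j$, and they are good for $\Pi_n$.
\end{prop}
\begin{proof}
Assume this for $n-1$. By Lemma \ref{lsum} the family $\{X_n,\,E^j\ (j\ne i)\}$
is good, so $\check E^j$ is well defined. Expand it and move the $\tg_n$ to the
left. By \eqref{zero},
\begin{equation}\label{exp}
 \check E^j(z)=\sum_{r=0}^{m_j}\Gamma^{j,r}(z)E^{j,r}(z),\qquad
 \Gamma^{j,r}(z)=\frac{\kappa_{r+1}\cdots\kappa_{m_j}}{\eps^{m_j-r}}
 \tg_n(c_{m_j}z)\cdots\tg_n(c_{r+1}z).
\end{equation}
Let $\cS$ and $\check\cS$ be the shuffle algebras of $\Pi_{n-1}$ and $\Pi_n$.

\emph{Step 1.} Consider correlators in the letters $(j,r)$, $j\neq i$,
$0\le r\le m_j$, with the exchange factors of the $E^{j,r}$. For a word
$\mathbf u$ with letters $(j_a,r_a)(z_a)$ put $\phi_a(t)=\vp_{r_a}(z_a/t)$ and
$\Phi(t)=\prod_a\phi_a(t)$. Let $\mathbf u^{a\pm}$ be the word with $r_a$ changed
to $r_a\pm1$. For a Laurent polynomial $h$ define
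\begin{align*}
 (e_hG)(\mathbf u)&=\sum_{a:\,r_a<m_{j_a}}
 \Bigl(h(t)\prod_{b>a}\phi_b(t)\Bigr)_{t=c_{r_a+1}z_a}G(\mathbf u^{a+}),\\
 (f_hG)(\mathbf u)&=\sum_{a:\,r_a>0}\kappa_{r_a}
 \Bigl(h(t)\prod_{b<a}\phi_b(t)\Bigr)_{t=c_{r_a}z_a}G(\mathbf u^{a-}).
\end{align*}
Raising a letter at the point $t$ multiplies its exchange factors by those of
$i(t)$. It follows that $e_hG$ and $f_hG$ are correlators, and that
\begin{equation}\label{three}
\begin{gathered}
 e_h(h'_{(j,0)}*G)=h'_{(j,0)}*e_hG,\qquad
 f_h(G*h'_{(j,m_j)})=(f_hG)*h'_{(j,m_j)},\\
 [e_h,f_{h'}]G=\Bigl(\sum_{t\ne0,\infty}\Res_t\,h(t)h'(t)\Phi(t)\Bigr)G .
\end{gathered}
\end{equation}
Indeed, operations at two different positions commute, because the additional
factors are absent or mutually inverse. In the first line the positions cannot
coincide. In the second line, coinciding positions give the residues
$\kappa_{r_a+1}$ and $-\kappa_{r_a}$ of $\phi_a$.

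Let $\cN_p$ be spanned by the correlators obtained from the unit by at most $p$
operations $G\mapsto e_hG$ or $G\mapsto G*h_{(j,m_j)}$, and let
$\cN=\bigcup\cN_p$. Multiplication by $\Phi(t)$ passes through these operations
and only changes $h$. So $\cN_p$ is stable under multiplication by the expansion
coefficients of $\Phi(t)$ at $0$ and $\infty$, and hence under $[e_h,f_{h'}]$.
Also $f_h$ kills the unit, and $h_{(j,0)}=e_1^{m_j}h_{(j,m_j)}\in\cN$.
By \eqref{three}, $\cN$ is stable under $f_h$ and under left multiplication by
$h_{(j,0)}$.

For $G\in\cS$ let $G^\flat$ be the correlator obtained by substituting for
$(j,r)$ the product which defines $E^{j,r}$. By \eqref{zero},
$(h_j*G)^\flat=h_{(j,0)}*G^\flat$ and $(h_i*G)^\flat=f_hG^\flat$. Hence all matrix
elements of products of the $E^{j,r}$ lie in $\cN$.

\emph{Step 2.} Take a word $\mathbf w$ in the $\check E^j$, expand it by
\eqref{exp}, and move all $\tb_n,\tg_n$ to the left of the $E^{j,r}$ by the
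exchange relations. Replace the remaining word in the $E^{j,r}$ by the value of
a correlator $G$. This defines an operator valued correlator
$\widehat G(\mathbf w)$. The fields $\tb_n,\tg_n$ act on $W_{n-1}$ by creation
operators only. So every matrix element of the products of the $\check E^j$ is a
finite sum of matrix elements of correlators $\widehat G$ with $G\in\cN$. We show
by induction on $p$ that these lie in $\check\cS$ for $G\in\cN_p$.

For $p=0$ this holds because $\tb_n$ is good. The correlator $G*h_{(j,m_j)}$ is
sent to $\widehat G*h_j$. To treat $e_hG$, apply the residue theorem to
$h(t)\widehat G(\mathbf w\,\tg_n(t))$, defined by the same rule. There are four
kinds of contributions.
\begin{itemize}
\item The poles at the letters $\check E^i$ give, by Lemma \ref{lone}(b), a
product $\widehat G*h'_i$.
\item At a letter $\check E^j(z)$, $j\ne i$, Lemma \ref{lstring}(b) for $\tg_n$
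shows that $\Gamma^{j,r}(z)\tg_n(t)\vp_r(z/t)$ has the single residue
$-\eps\Gamma^{j,r-1}(z)$, at $t=c_rz$. These poles add up to
$-\eps\,\widehat{e_hG}$.
\item At $t=0$ we get matrix elements of correlators $\widehat{G'}$, where $G'$
is $G$ times a coefficient of $\Phi(t)$. Thus $G'\in\cN_p$.
\item At $t=\infty$ we move $\tg_n(t)$ to the far left. We get matrix elements of
$\widehat G$ times symmetric Laurent polynomials.
\end{itemize}
All but the second lie in $\check\cS$, so the second does too.
\end{proof}

The positive modes of $\HH$ are described by the next lemma. Let $T_n$ be the
$\Z[L]$-linear map of $\Lambda$ with $T_n\alpha^{(n)}_j=\overline{\alpha^{(n)}_j}$.

\begin{lem}\label{lH}
On $W_n$ the second relation in \eqref{hom} holds also for $m>0$, and
\begin{equation}\label{HPsi}
 [\HH_m,\Psi^-_\mu(z)]=(\mu-T_n\mu)_{[m]}\,z^m\Psi^-_\mu(z)\qquad(m>0).
\end{equation}
\end{lem}
\begin{proof}
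From \eqref{omega} and the table one finds, in all three cases,
$\omega B_{ii}=1-\tau^{-2\varrho}$ and $\omega(B_{ij}+d_jB_{ii})=d_j-\bar d_j$.
Together these say that
\begin{equation}\label{T}
 T_n\mu=T_{n-1}\mu-\omega B(\theta_n,\mu)\,\bar\theta_n .
\end{equation}
The $n$-th summand of $\HH_m$ is $(\bar\theta_n)_{[m]}J^n_m$. Its contribution to
\eqref{HPsi} is $(\omega B(\theta_n,\mu)\bar\theta_n)_{[m]}$, so \eqref{HPsi}
follows by induction. The eigenvalue on $\tg_n$ is then
$(\theta_n-T_{n-1}\theta_n)+\bar\theta_n=\theta_n$, and that on $\tb_n$ is the
opposite.
\end{proof}

\section{Free boson realization of $\Uq$}

To find the currents $F^j$ we need some commutants. Call an operator $Z$ on $W_n$
\emph{admissible} if it has a definite degree and $Q$-weight, has finitely many
components with respect to the boson charges, and $\hbar^pZ$ is regular at
$\hbar=0$ for some $p$. All operators to which we apply the next lemma are
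admissible. For a field $A$, let $A^\circ$ be its zero mode restricted to the
subspace of degree zero.

\begin{lem}\label{lC}
Let $Z\ne0$ be admissible, of weight $\nu\in Q$.
\begin{enumerate}
\item[\rm(a)] If $Z$ commutes with $X_1,\dots,X_n$ on $W_n$, then
$\nu\in\sum_{l\le n}\Z_{\ge0}\dot\theta_l$. If $\nu=0$, then $Z$ is a scalar.
\item[\rm(b)] If $Z$ commutes, or supercommutes, with all $E^j$ on $W$, then
$\nu\in Q_+$.
\item[\rm(c)] At $\hbar_0$, a vector of degree zero in $W_n$ which is killed by
all $E^{j\circ}$ is a multiple of $\vac$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplication by $\sigma^{p(\nu)}$ interchanges commuting and supercommuting.
At $\hbar=0$ the factors $\Psi$ reduce to signs, which make the ghosts
$x_\alpha,\partial_\alpha$ of different $\cG_l$ supercommute. Here $x_\alpha$ has
weight $-\alpha$. Recall that an operator on the ghost Fock space which
supercommutes with all modes of the $x_\alpha$ is a series in these modes. The
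same holds for the $\partial_\alpha$.

(a) Order the eigenvalues of $(J^n_0,\dots,J^1_0)$ lexicographically. The top
component of $X_l$ is $\eps^{-1}\tg_l$, so the top component of $Z$ commutes with
all $\tg_l$. By Lemma \ref{lone}(d) its leading coefficient in $\hbar$ commutes
with all $x_\alpha$. This gives the first claim. If $\nu=0$, subtract from $Z$ its
vacuum expectation value. Were the difference nonzero, the same leading
coefficient would be a nonzero scalar with zero expectation value.

(b) We claim that the currents on $W_n$ have limits
$e^j=\sum P_\alpha(x(z))\partial_\alpha(z)$ at $\hbar=0$, and that each
$\partial_\alpha$ is the constant term of an element of the Lie superalgebra
generated by the vector fields $e^j$. For weight reasons $P_\alpha$ involves only
coordinates of smaller $\Pi_n$-height than $\alpha$. So there are no double
contractions, and brackets of modes are given by brackets of vector fields.

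Assume the claim for $n-1$. Lemma \ref{lstring}(a) gives
\begin{equation}\label{br}
 E^{j,r+1}(z)=\CT_t\,\vp_r(z/t)E^i(t)E^{j,r}(z)-E^{j,r}(z)E^i_0 ,
\end{equation}
with $E^{j,m_j+1}=0$. Thus $E^{j,r}$ tends to
$e^{j,r}=\pm(\operatorname{ad}e^i)^re^j$. By Lemma \ref{lone}(d), $\Gamma^{j,r}$
tends to a nonzero multiple of $x^{m_j-r}$; for a black node read $1,\psi,y$ for
$x^0,x^1,x^2$. So $\check e^j$ exists by \eqref{exp}. The field $\check e^i$ and
its square provide the new $\partial_\alpha$. The fields
$(\operatorname{ad}\check e^i)^{m_j-r}\check e^j$ are tangent to the locus where
the new coordinates vanish, and restrict there to nonzero multiples of $e^{j,r}$.
The $e^{j,r}$ generate all brackets of the old currents whose weight is not
proportional to $\dot\theta_n$. These include the weights of the old
$\partial_\alpha$, and the claim follows.

Now grade by $\deg x_\alpha=1$, $\deg\partial_\alpha=-1$. The lowest component of
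the leading coefficient of $Z$ (super)commutes with all $\partial_\alpha$.
Hence $\nu\in Q_+$.

(c) We have $\beta^\circ\gamma^\circ-\vp(\infty)\gamma^\circ\beta^\circ=1$.
So the degree zero part of $\cG_n$ is spanned by the $(\gamma^\circ)^p\vac$, and
$\beta^\circ$ kills only the multiples of $\vac$. Our vector is therefore
$v\otimes\vac$, and we may take $v$ nonzero and of definite weight. By
\eqref{exp}, $v$ is killed by all $(E^{j,r})^\circ$. By \eqref{br}, so is
$(E^{i\circ})^pv$ for every $p$. Take the largest $p$ for which this vector is
nonzero. By induction it is a multiple of $\vac$, so $v$ has weight
$-p\dot\theta_n$. All weights in degree zero lie in $-Q_+$, hence $p=0$.
\end{proof}

Take a product $X_{l_1}(w_1)\cdots X_{l_p}(w_p)$ with $p\ge0$ and $l_a\le n$.
Clear its poles by factors $w_a/w_b-q^s$, apply derivatives $w_a\partial_{w_a}$,
and set $w_a=q^{s_a}w$. Let $\cA_n$ be the span of all fields so obtained. It
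contains the Laurent coefficients of products of its elements. Its weights lie
in $-Q_+$, and its elements of weight zero are scalars. Write $\Pol(A,a)$ for the
span of the coefficients of the polar parts of $A(z)a(w)$.

\begin{lem}\label{lX}
The currents on $W_n$ satisfy $\Pol(E^j,\cA_n)\subset\cA_n$. Consequently, if $Z$
commutes with $X_1,\dots,X_n$, then so does
$\Psi^-_{\alpha_j^{(n)}}(z)^{-1}[E^j(z),Z]$.
\end{lem}
\begin{proof}
By \eqref{hom} we can move $E^j(z)$ next to any factor of a product of the $X_l$.
So its residues with the product are combinations, with rational coefficients, of
products in which one $X_l$ is replaced by an element of $\Pol(E^j,X_l)$. It is
therefore enough to treat the generators $X_l$.

Assume the first claim for $n-1$. For $\check E^i$ it follows from Lemma
\ref{lone}(b). For $j\ne i$ let $D^r$ be the fields $E^{j,r}$ of the good family
$\{X_n,E^j\}$, so that $D^0=E^j$ and $D^{m_j}=\check E^j$. By Lemma
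\ref{lstring}(a), $\check E^j(z)X_n(t)$ has no pole. For $a\in\cA_{n-1}$ the same
lemma and the residue theorem give
\[
 \Res_zh(z)D^{r+1}(z)a(w)=(\Res_t\Res_z-\Res_z\Res_t)\,h(z)D^r(z)X_n(t)a(w),
\]
where each $\Res$ is the sum over the poles in $q^Lw$. Suppose that
$\Pol(D^r,\cA_{n-1})\subset\cA_n$. In the first term move $X_n(t)$ to the left.
In the second use $\Pol(X_n,a)=\Pol(E^i,a)\subset\cA_{n-1}$. Both terms then lie
in $\cA_n$, up to powers of $w$. Induction on $r$ proves the first claim.

Thus $E^j(z)X_l(w)-\vp(z/w)X_l(w)E^j(z)$, with the exchange factor $\vp$ expanded
in $z/w$, has coefficients in $\cA_n$ and commutes with $Z$. So $[E^j(z),Z]$ has
the same exchange relation with $X_l(w)$ as $\Psi^-_{\alpha^{(n)}_j}(z)$.
\end{proof}

\begin{lem}\label{lY}
For each $l\le n$ there is a free field $Y(w)$ on $W_n$ such that:
\begin{enumerate}
\item[\rm(1)] $[\HH_m,Y(w)]=\nu_{[m]}w^mY(w)$ for $m\le0$, where $\nu\in\Lambda$
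and $\dot\nu=\dot\theta_l$;
\item[\rm(2)] $Y$ commutes with all $\tb$ and $\tg$ in the sense of rational
functions;
\item[\rm(3)] the modes of $Y$ commute with those of $X_1,\dots,X_n$;
\item[\rm(4)] $Y^\circ\vac\ne0$ at $\hbar_0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $l=n$ take $Y=k_-(w)^{-1}\gamma^*(w)$, where $k_-$ is the factor of
$\Psi^-_{\theta_n}$ which acts on $\cG_n$. It has these properties by Lemma
\ref{lone}(a),(b). For $l<n$ we extend a field $Y$ given on $W_{n-1}$.

Put $\nabla(t)Z=\Psi(t)^{-1}[E^i(t),Z]$. By (2),
$\nabla(t_1)\cdots\nabla(t_r)Y(w)$ is a finite sum of derivatives of products
$\prod_a\delta(q^{s_a}w/t_a)$, with free fields as coefficients. These fields
satisfy (2), because $\Psi^{-1}E^i$ does, and (3), by Lemma \ref{lX}. By Lemma
\ref{lC}(a) they vanish for large $r$.

We first show that $\rho(h)=\CT\,h(t)\nabla(t_1)\cdots\nabla(t_r)Y(w)$ depends
only on $\Upsilon(h)$. With residues summed over $q^Lw$, we have
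\[
 \rho(h)=\Res_{t_1}\cdots\Res_{t_r}\,h(t)\prod_a\Psi(t_a)^{-1}
 E^i(t_r)\cdots E^i(t_1)Y(w).
\]
Since $E^i$ is good, a matrix element of the operator on the right is
\[
 \sum_\pi h'(y_1,\dots,y_r)\prod_{a<b,\ \pi a<\pi b}\vp_{ii}(y_b/y_a),
 \qquad y_a=t_{\pi a},
\]
where $h'$ has poles only at $y_a\in q^Lw$. The order of two residues matters only
if their variables are linked by a factor $\vp_{ii}(y_b/y_a)$, and then $y_b$
comes first. So every term may be computed as $\Res_{y_1}\cdots\Res_{y_r}$. The sum
is $\Res_{y_1}\cdots\Res_{y_r}h'(y)\Upsilon(h)(y_r,\dots,y_1)$, as required.

Let $k_+(w)$ be the exponential of the $J^n_m$, $m\ge0$, which fixes $\vac$ and
satisfies $k_+(w)\gamma(z)=\vp_{\theta_n\nu}(z/w)\gamma(z)k_+(w)$. With $P_r$ from
Lemma \ref{lone}(c), put
\[
 Y_r(w)=\CT_t\ \nabla(t_1)\cdots\nabla(t_r)Y(w)\otimes P_r(t)k_+(w).
\]
This is a free field. It depends only on
$\Upsilon(P_r)=\beta^*(t_1)\cdots\beta^*(t_r)$, so it preserves $W_n$. The weights
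and exchange factors of $\nabla(t_a)$ and $\beta^*(t_a)$ cancel. Hence all $Y_r$
satisfy (1), with a common $\nu$, and (2). They commute with $X_1,\dots,X_{n-1}$,
and $Y_0$ commutes with $\tg_n$.

By Lemma \ref{lone}(b), with $\vp_{ii}(t_a/z)$ expanded in $z$,
\[
 \Upsilon\Bigl(\gamma(z)P_r-\prod_a\vp_{ii}(t_a/z)\,P_r\gamma(z)\Bigr)
 =\Upsilon\bigl(\delta(t_1/z)P_{r-1}(t_2,\dots,t_r)\bigr).
\]
Apply $\rho$ and use $\Psi(z)^{-1}E^i(t)\Psi(z)=\vp_{ii}(t/z)E^i(t)$. This gives
\begin{equation}\label{Yr}
 [\tg_n(z),Y_r(w)]=[E^i(z),Y_{r-1}(w)].
\end{equation}
So the finite sum $\sum_r(-\eps)^rY_r$ commutes with $X_n$. Property (4) is seen
from its component $Y_0$.
\end{proof}

From now on $E^j$ are the currents on $W$, and $a_{ij}$, $B_{ij}$ refer to $\Pi$.
Put
\[
 \Psi^\pm_j=\Psi^\pm_{\alpha^{(\ell)}_j},\qquad
 h^j_m=\frac{B_m(\alpha^{(\ell)}_j,\HH_m)}{m\eps},\qquad
 h^j_0=(\alpha_j,\HH_0).
\]

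\begin{lem}\label{lF}
There are free fields $F^j_\pm$ on $W$, of weight $-\alpha_j$, such that
\begin{equation}\label{half}
 [E^i(z),F^j_\pm(w)]=\delta_{ij}\,\delta(w/z)\Psi^\pm_j(w).
\end{equation}
Moreover, for $m>0$,
\begin{equation}\label{level}
 [h^i_m,h^j_{-m}]=-\frac{B_{ij}(q^m)}{m\eps}\,q^{-gm}[gm].
\end{equation}
\end{lem}
\begin{proof}
Choose $l$ with $\dot\theta_l=-\alpha_j$, and let $Y$ be the corresponding field
of Lemma \ref{lY}. Let $\vp$ be the exchange factor of $E^i$ and $X_l$, expanded
in $z/w$. Consider the formal series
\[
 \Delta_+=E^i(z)X_l(w)-\vp(z/w)X_l(w)E^i(z),\qquad
 \Delta_-=\Psi^-_i(z)^{-1}[E^i(z),Y(w)].
\]
They have weight $\alpha_i-\alpha_j$. By Lemmas \ref{lX} and \ref{lC}(a) they
vanish for $i\ne j$ and are scalar series in $w/z$ for $i=j$. In that case their
constant terms are $\langle0|E^{j\circ}X_l^\circ\vac$ and
$\langle0|E^{j\circ}Y^\circ\vac$. By Lemma \ref{lC}(c) these are units $d_+$,
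$d_-$ of $R$.

Let $\nu\in\Lambda$ be the weight of $X_l$ or of $Y$. Commuting with $\HH_m$ gives
$\bigl((\alpha^{(\ell)}_j)_{[m]}z^m+\nu_{[m]}w^m\bigr)\Delta_\pm=0$ for $m<0$.
So $\nu=-f(\tau)\alpha^{(\ell)}_j$, where $f(1)=1$ and $f(\tau^n)=f(\tau)^n$ for
all $n>0$. This forces $f=\tau^{s_\pm}$, and
$\Delta_\pm=d_\pm\delta(q^{s_\pm}w/z)$. By Lemma \ref{lH}, the fields
\begin{equation}\label{Fpm}
 F^j_+(w)=d_+^{-1}X_l(q^{-s_+}w)\Psi^+_j(w),\qquad
 F^j_-(w)=d_-^{-1}Y(q^{-s_-}w)
\end{equation}
satisfy \eqref{half}.

We have also shown that $\theta_l$ is a multiple of $\alpha^{(\ell)}_j$ by a
monomial. The bases $\overline{\alpha^{(n)}}$ satisfy \eqref{refl} for the
reversed chain $\Pi_\ell,\dots,\Pi_0$. Applying the same result to that chain, we
see that $\theta_l$ is a monomial multiple of some $\alpha^{(0)}_{j'}$ as well.
So $\alpha^{(\ell)}_j=-\tau^{s_j}\alpha^{(0)}_{j'}$. Lemma \ref{lB} and
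$\overline{B_{ij}}=-B_{ij}$ force $s_i=s_j$ for adjacent nodes. Thus
$T_\ell=\tau^{-2s}$ is a scalar. Sum \eqref{T} over $n$ and differentiate at
$\tau=1$. Since $\omega(1)=1,-1,3$ for white, grey and black nodes, we get
\[
 s\mu=\sum_n\omega(1)(\dot\theta_n,\mu)\dot\theta_n
 =\sum_{\alpha>0}(-1)^{p(\alpha)}(\alpha,\mu)\alpha=g\mu .
\]
Now \eqref{level} is \eqref{HPsi}.
\end{proof}

Finally we introduce bosons $a^i_m$, $i\in I$, as in \cite{AOS2}:
\[
 [a^i_m,a^j_n]=\frac{B_{ij}(q^m)}{m\eps}[(k+g)m]\delta_{m+n,0},\qquad
 a^i_\pm(z)=\pm\Bigl(\eps\sum_{\pm m>0}a^i_mz^{-m}+\hbar a^i_0\Bigr).
\]
For $\lambda\in\C^I$ let $\cW_\lambda=W\otimes\C[a^i_{-m}]_{i\in I,\,m>0}$, with
$a^i_0=\lambda_i$. On this space define
\begin{align}
 H^j_m&=q^{-g|m|/2}a^j_m+q^{-k|m|/2}h^j_m,\qquad K_j=q^{a^j_0+h^j_0},\label{defH}\\
 F^j(z)&=\frac1\eps\Bigl(e^{a^j_+(q^{(k+g)/2}z)}F^j_+(q^kz)
 -e^{a^j_-(q^{-(k+g)/2}z)}F^j_-(q^{-k}z)\Bigr)\sigma^{p_j}.\label{defF}
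\end{align}

\begin{prop}\label{main}
For every $\g$, $\Pi$, $k$ and $\lambda$, the free fields \eqref{rec},
\eqref{defH}, \eqref{defF} give a representation of $\Uq$ of level $k$ on
$\cW_\lambda$. The vacuum is a highest weight vector of weight $\lambda$, and
$\cW_\lambda$ has the character of the Verma module of $\widehat\g$ with this
highest weight.
\end{prop}
\begin{proof}
Relation \eqref{HH} follows from \eqref{level} and
$q^{-gm}[(k+g)m]-q^{-(k+g)m}[gm]=[km]$. For $E^j$, \eqref{HE} is Lemma \ref{lH}
and \eqref{Serre} is Proposition \ref{pE}. Relation \eqref{EF} follows from
\eqref{half}, since
$\psi^j_\pm(q^{\mp k/2}z)=e^{a^j_\pm(q^{\pm(g-k)/2}z)}\Psi^\pm_j(z)\sigma^{p_j}$.

By these relations and the Jacobi identity, the difference of the two sides of
\eqref{HE} for $F^j$ supercommutes with all $E^l$. Its matrix elements with
respect to the $a$-bosons have weight $-\alpha_j$, so they vanish by Lemma
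\ref{lC}(b). Now \eqref{der} is available. If the Serre elements of smaller
length vanish on the $F$'s, then $x(F)$ supercommutes with all $E^l$. It has
negative weight, so it vanishes by the same lemma.

The vacuum is a highest weight vector because all degrees are nonnegative and the
weights in degree zero lie in $\lambda-Q_+$. The space $\cW_\lambda$ is a free
supercommutative algebra on the modes $x_{\alpha,-m}$ ($m\ge0$),
$\partial_{\alpha,-m}$ and $a^i_{-m}$ ($m>0$). There is one of these for each
negative root of $\widehat\g$, counted with multiplicity and with the right
parity.
\end{proof}

The Casimir operator shows that for $\g\ne sl(N|N)$ the hypothesis of the next
proposition holds for all $(\lambda,k)$ outside countably many hyperplanes.

\begin{prop}\label{opt}
Suppose that the Verma module of $\widehat\g$ with highest weight $\lambda$ and
level $k$ is irreducible. Then $\cW_\lambda$ is irreducible as a graded
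$\Uq$-module for all but countably many $\hbar_0$. Hence any graded module with a
highest weight vector of this weight and level has character at least that of
$\cW_\lambda$.
\end{prop}
\begin{proof}
The $E^j$, the $H^j_m$ and the right side of \eqref{EF} are regular at $\hbar=0$.
If $F^j$ had a pole there, its leading coefficient would supercommute with all
$e^l$, which the proof of Lemma \ref{lC}(b) excludes. The same lemma shows that
$F^j$ is determined by \eqref{EF}, so it does not depend on the choice of
$\hbar_0$.

At $\hbar=0$ we obtain a module over the Lie superalgebra defined by the limits of
\eqref{HH}--\eqref{EF}. This superalgebra is graded by the affine root lattice,
has the Cartan subalgebra as its zero component, and maps onto $\widehat\g$. So
its irreducible graded module of highest weight $(\lambda,k)$ is that of
$\widehat\g$. This module is a subquotient of $\cW_\lambda|_{\hbar=0}$ with the
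same character. Hence $\cW_\lambda|_{\hbar=0}$ is irreducible.

Irreducibility means that in each weight space two minors are nonzero. One
expresses that monomials in the generators applied to the vacuum span the space.
The other expresses that monomials mapping it to the vacuum line separate its
vectors. These countably many minors are meromorphic in $\hbar$ and nonzero at
$\hbar=0$.
\end{proof}

\noindent{\bf Remark 1~}
At the critical level $k=-g$ the $a^i_m$ are central. Setting them to zero for
$m\ne0$ gives representations on the ghost space $W$ alone.

\smallskip
\noindent{\bf Remark 2~}
Derivatives of bosons can enter when poles of individual terms cancel in
\eqref{rec}, or when higher poles occur in Lemma \ref{lY}. We do not know whether
a suitable chain $\Pi_n$ always avoids them. Screening currents, which
\cite{Ko2} provides for $sl(M|N)$, are not constructed here.

\section{$q$-Difference realization of $U_q(\g)$}

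Let $U_q(\g)$ be the quantum superalgebra whose halves are the quotients by the
radical of the standard pairing \cite{Y1}. The degree zero part of $\cW_\lambda$
is a polynomial superalgebra in variables $x_\alpha$, one for each positive root.
Put $\vartheta_\alpha=x_\alpha\partial/\partial x_\alpha$. By a
\emph{$q$-difference operator} we mean a polynomial in $x_\alpha$,
$q^{s\vartheta_\alpha}$ and $\frac1{x_\alpha}[s\vartheta_\alpha]$, where
$\frac1x$ is read as $\partial/\partial x$ for odd $x$.

\begin{prop}
The operators $E^{j\circ}$, $F^{j\circ}$, $K_j$ are $q$-difference operators in
the $x_\alpha$, and they give a representation of $U_q(\g)$.
\end{prop}
\begin{proof}
The zero modes of the four fields of section 3 are $q$-difference operators.
By \eqref{br} and \eqref{exp} so are the $E^{j\circ}$ and $X_l^\circ$. In Lemma
\ref{lY}, $Y_r^\circ$ kills the vectors $v\otimes\vac$ for $r>0$, and is then
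determined by the zero mode of \eqref{Yr}. Put $\varsigma=\vp_{ii}(\infty)$ and
$\nabla^\circ Z=(\Psi^\circ)^{-1}[E^{i\circ},Z]$. Since
$\gamma^\circ\beta^{*\circ}-\varsigma\beta^{*\circ}\gamma^\circ=1$, the solution is
\[
 Y_r^\circ=\prod_{s=1}^r\frac{1-\varsigma}{1-\varsigma^s}\
 (\nabla^\circ)^rY^\circ\otimes(\beta^{*\circ})^rk_+^\circ ,
\]
except that $Y_r^\circ=0$ for $r\ge2$ at a grey node. By \eqref{Fpm} and
\eqref{defF}, $F^{j\circ}$ is a $q$-difference operator too.

The relations with $K_j$ and the relation
$[E^{i\circ},F^{j\circ}\}=\delta_{ij}(K_i-K_i^{-1})/\eps$ are contained in
\eqref{HH} and \eqref{EF}. For generic $(\lambda,\hbar)$ the proof of Proposition
\ref{opt}, applied to $\g$ and the degree zero part, shows that we have an
irreducible graded highest weight module. The radical acts on it by zero. By
analytic dependence on $(\lambda,\hbar)$ its relations hold for all values.
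\end{proof}

\end{document}
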